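\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\A}{\mathbb A}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\poly}{poly}

\title{Quasipolynomial Sparsity Bounds for Symmetric Factors\\ of Sparse Polynomials}
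\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1985, von zur Gathen and Kaltofen asked whether factoring a sparse polynomial can increase its size more than quasipolynomially. We settle this question for symmetric factors in characteristic zero, by proving the following results.
\begin{enumerate}
\item Let $f$ be any $n$-variate $s$-sparse polynomial of individual degree $d$. Every symmetric factor of $f$ has at most $(d+1)^{O(\log^7 s)}$ monomials. If $n\ge C\log^8 s$ and one of $s,d$ is polynomial in $n$, the bound improves to $(d+1)\cdot\poly(s)$. If $f$ is itself symmetric, these bounds hold for all of its factors.

The best previous bound, due to Bhargava, Hu and Shaaban~\cite{BHS26}, was $(d+1)s^{O(d)}$, which is exponential in $d$. Our bounds are false in positive characteristic.

\item An irreducible polynomial of degree $k$ in the power sums remains irreducible when it is evaluated in $n\ge 402k^4$ variables. The power sums may have arbitrarily large positive or negative indices, and the polynomial may also depend, with arbitrary degree, on the product of the variables.
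\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

Factors of polynomial-degree polynomials with small algebraic circuits have small circuits~\cite{Kal89}. The corresponding question for the number of monomials is much less well understood. Write $\|f\|$ for the number of monomials of $f$, and call $f$ \emph{$s$-sparse} if $\|f\|\le s$. Randomized algorithms factor a sparse polynomial in time polynomial in its degree and in the sizes of the input and the output~\cite{GK85,KT90}. So the cost of sparse factorization is decided by the size of the output. Von zur Gathen and Kaltofen~\cite{GK85} showed that this size can be superpolynomial, and asked whether it can be more than quasipolynomial.

Two examples frame the problem. Over any field,
\begin{equation}\label{eq:ex1}
\prod_{i=1}^n(1+x_i+\dots+x_i^{d-1})\quad\text{divides}\quad\prod_{i=1}^n(x_i^d-1),
\end{equation}
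so an $s$-sparse polynomial of individual degree $d$ can have a factor with $d^{\log s}$ monomials~\cite{GK85}. In characteristic $d$,
\begin{equation}\label{eq:ex2}
(x_1+\dots+x_n)^{d-1}\quad\text{divides}\quad x_1^d+\dots+x_n^d,
\end{equation}
and the increase is exponential when $d$ is close to $n$ (see~\cite{Vol15,BSV20}). What remains of the question therefore concerns characteristic zero.

For general factors, Bhargava, Saraf and Volkovich~\cite{BSV20} proved the bound $s^{O(d^2\log n)}$. The factors in both examples above are symmetric, and the symmetric case has been studied on its own. When the polynomial or its factor has a symmetric Newton polytope, Bisht and Saxena~\cite{BS22} proved the bound $s^{O(d^2\log d)}$. Very recently, Bhargava, Hu and Shaaban~\cite{BHS26} improved this to $(d+1)s^{O(d)}$. They also constructed, in characteristic zero, factors with $s^{\Omega(d^{1/3}/\log d)}$ monomials. These factors have a symmetric Newton polytope and are symmetric within each of a small number of groups of variables.

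All of these upper bounds count lattice points in a Newton polytope, and they hold over every field. By \eqref{eq:ex2}, any such bound must be exponential in $d$. In particular, when $s$ and $d$ are both about $n$, they leave open the possibility of a symmetric factor with $2^{\Omega(n)}$ monomials.

\subsection{Our Results}

We show that in characteristic zero a symmetric factor is never more than quasipolynomially larger than its multiple. Here \emph{symmetric} means invariant under all permutations of the variables. We assume nothing about the multiple, the cofactor, the degree or the size of the coefficients. Logarithms are to base $2$, and all implied constants are absolute.

\paragraph{Sparsity of symmetric factors.}
Our first result bounds the number of monomials.

\begin{theorem}[Main Theorem 1]\label{thm:main1}
Let $\F$ have characteristic zero. Let $f\in\F[x_1,\dots,x_n]$ be a nonzero $s$-sparse polynomial of individual degree at most $d$, where $s\ge2$ and $d\ge1$. Let $g$ be a symmetric factor of $f$, or any factor of a symmetric factor of $f$.
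\begin{enumerate}
\item We have $\|g\|\le (d+1)^{O(\log^7 s)}$.
\item If $n\ge C\log^8 s$ for a suitable absolute constant $C$, then
\[
\|g\|\le (d+1)\cdot s^{\,O\left(1+\frac{\log\min\{d,s\}}{\log n}\right)}.
\]
\end{enumerate}
\end{theorem}

In particular, if $s$ and $d$ are polynomial in $n$, then so is $\|g\|$.

\begin{remark}
Example \eqref{eq:ex1} shows that part 1 is tight up to the power of $\log s$, and that part 2 needs a lower bound on $n$. The polynomial $(x_1\cdots x_n)^d-1$ shows that part 2 needs a factor linear in $d$. Example \eqref{eq:ex2} shows that both parts need the assumption on the field.
\end{remark}

\begin{remark}
If $f$ is symmetric, then Theorem~\ref{thm:main1} covers every factor of $f$. Hence black-box factorization followed by sparse interpolation~\cite{KT90} completely factors a symmetric polynomial over $\Q$ in randomized time quasipolynomial in its degree and its sparse size.
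\end{remark}

Theorem~\ref{thm:main1} comes from a statement in which the degree does not appear. Following~\cite{BS22,BHS26}, define the \emph{outlier count} $\out(a)$ of a vector $a$ to be the number of its coordinates that differ from a most frequent value.

\begin{theorem}[Structure of symmetric factors]\label{thm:structure}
There is an absolute constant $C$ with the following property. Let $g$ be a symmetric factor of a nonzero $n$-variate $s$-sparse polynomial in characteristic zero, and let $\ell=\lfloor\log s\rfloor+1$. If $n\ge 2C\ell^7$, then every exponent vector $a$ of $g$ satisfies
\[
\out(a)\le \frac{C\ell}{\log\bigl(n/(C\ell^7)\bigr)} .
\]
\end{theorem}

For the \emph{vertices} of the Newton polytope of $g$, a bound of this kind follows by counting permutations~\cite{BS22,BHS26}. Other lattice points of the polytope can have outlier count $d$ times larger. Theorem~\ref{thm:structure} says that the coefficients of $g$ at points of large outlier count vanish.

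The same theorem handles weaker forms of symmetry. The first case below includes the construction of~\cite{BHS26}.

\begin{corollary}\label{cor:partial}
Let $g$ be a factor of a nonzero $s$-sparse polynomial of individual degree at most $d$ in characteristic zero, where $s\ge2$ and $d\ge1$.
\begin{enumerate}
\item If the variables can be split into $m$ groups so that $g$ is symmetric in each group, then $\|g\|\le(d+1)^{O(m\log^7 s)}$.
\item If the variables form a matrix, and $g$ is invariant under permutations of the rows and under permutations of the columns, then $\|g\|\le(d+1)^{O(\log^{14}s)}$.
\end{enumerate}
\end{corollary}

We do not resolve the question of von zur Gathen and Kaltofen for factors with no symmetry.

\paragraph{Irreducibility of polynomials in the power sums.}
Our second result is used to prove the first. Write $e=x_1\cdots x_n$ and $p_j=x_1^j+\dots+x_n^j$.

\begin{theorem}[Main Theorem 2]\label{thm:main2}
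Let $K$ be algebraically closed of characteristic zero, and let $J\subset\Z\setminus\{0\}$ be finite. Let $\Phi\in K[E^{\pm1}][P_j:j\in J]$ be irreducible, of total degree at most $k$ in the $P_j$, where $k\ge1$. If $n\ge402k^4$, then $\Phi(e,(p_j)_{j\in J})$ is irreducible in $K[x_1^{\pm1},\dots,x_n^{\pm1}]$.
\end{theorem}

The set $J$ may be far larger than $n$, so the $p_j$ need not be algebraically independent. Some dependence on $k$ is necessary, since $\prod_i(1+x_i)$ is an irreducible polynomial of degree $n$ in $p_1,\dots,p_n$.

The case with $k=1$, positive indices and no $E$ follows from the classical irreducibility of a sum of at least three nonconstant univariate polynomials in distinct variables, due to Ehrenfeucht and Pe\l czy\'nski (see~\cite{Sch00}). For larger $k$, the closest work that we know is by Derksen and Viola~\cite{DV22}. They show that substituting sums of copies of specially constructed invariants preserves indecomposability.

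\subsection{Proof Overview}

Let $g$ be a symmetric factor of an $s$-sparse polynomial $f$. By symmetry, it is enough to understand $g$ as a polynomial in one set $V$ of $\poly(\log s)$ variables. We treat the other variables as constants.

\paragraph{Step 1: Finding a multiple with close exponents.}
Permuting a block of variables outside $V$ turns $f$ into another multiple of $g$. Once this block is moved into the field, the two multiples have the same support, and we can take linear combinations to cancel monomials.

Suppose that no combination cancels a constant fraction of the monomials. We order the monomials by the effect of the permutation on them. If both ends of this order contain many monomials, then the permutation doubles the dimension of our space of multiples. This can happen only $\log s$ times. Otherwise most monomials behave alike on the block, and for a random block this makes their exponents close on $V$. Repeating the argument gives a multiple all of whose exponents are close on $V$. A recursion that uses the two ends of the support to reach depth $\log s$ appears in the factoring algorithms of Bhattacharjee, Kothary, Rai and Saraf~\cite{BKRS26}.

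\paragraph{Step 2: Passing to power sums.}
We divide the new multiple by one of its monomials and symmetrize it. The result has the form $\Phi(e,p)$, where $\Phi$ has degree $O(\log s)$ in the power sums. By Theorem~\ref{thm:main2}, the polynomial $g$ comes from a factor of $\Phi$. So $g$ also has low degree in the power sums, which gives Theorem~\ref{thm:structure}. The next two steps prove Theorem~\ref{thm:main2}.

\paragraph{Step 3: Power sums are in general position.}
We show that a variety of degree $\delta$ and codimension $c\le4$ pulls back to codimension at least $c$ under $x\mapsto(p_j(x))_j$, once $n\ge400\delta$. The reason is that mixed derivatives of power sums vanish. With nilpotent scalars, we can therefore move the vector of power sums along a straight line. If the pullback were too large, a certain function built from the Chow form would vanish to high order along it. A derivative argument shows that it cannot.

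\paragraph{Step 4: Specializing an irreducible curve.}
We view $\Phi(e,p)=0$ as a curve in $(x_1,x_2)$. This curve is irreducible if the power sums of $x_3,\dots,x_n$ are replaced by independent parameters. It stays irreducible when we specialize the parameters, provided that its branch points stay distinct. The number of branch points is not bounded in terms of $k$. However, any \emph{two} of them are described by four equations of degree $k$ in the parameters, and Step 3 shows that they cannot collide.

\subsection{Organization}

Section~\ref{sec:prelim} collects notation and standard facts. Sections~\ref{sec:local}, \ref{sec:general} and~\ref{sec:irred} carry out Steps 1, 3 and 4, respectively. Section~\ref{sec:sparsity} combines them to prove the sparsity bounds.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Convention on fields:} From now on, all fields have characteristic zero.

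\subsection{Notation}

For $a\in\Z^n$ we write $x^a=\prod_ix_i^{a_i}$, and $a|_V$ for the restriction of $a$ to $V\subseteq[n]$. The $i$th unit vector is $\one_i$. The set of exponents of a Laurent polynomial $F$ is $\supp F$. We say that $F$ \emph{involves} $x_i$ if at least two different powers of $x_i$ occur in it. Laurent polynomial rings over a field have unique factorization, and their units are the nonzero scalar multiples of monomials. We write $\Gm$ for the multiplicative group.

The outlier count satisfies $\out(-a)=\out(a)$ and $\out(a+a')\le\out(a)+\out(a')$. We call $\out(a-a')$ the \emph{distance} between $a$ and $a'$, and $\out((a-a')|_V)$ their \emph{distance on $V$}. The next lemma is proved in Appendix~\ref{app}, as are Lemmas~\ref{lem:powersums}, \ref{lem:lefschetz} and~\ref{lem:reduction}.

\begin{lemma}\label{lem:witness}
Let $a\in\Z^n$ and $n\ge b\ge2k+2$. If $\out(a|_V)\le k$ for every $V$ of size $b$, then $\out(a)\le k$.
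\end{lemma}

\subsection{Power Sums}

For a finite set $J\subset\Z\setminus\{0\}$, put $\mu(z)=(z^j)_{j\in J}$ and $p(x)=\sum_i\mu(x_i)$. The \emph{$P$-degree} of $\Phi(E,P)$ is its total degree in $P=(P_j)_{j\in J}$. Call a vector \emph{$(J,k)$-simple} if it is a constant vector plus a sum of at most $k$ vectors $j\one_i$ with $j\in J$. Such a vector has outlier count at most $k$. If $\Phi$ has $P$-degree at most $k$, then every exponent of $\Phi(e,p)$ is $(J,k)$-simple. The following converse is standard.

\begin{lemma}\label{lem:powersums}
If $\out(a)\le k$, then $\sum_{\sigma\in S_n}x^{\sigma a}=\Phi(e,p)$ for some $\Phi$ over $\Q$ that has $P$-degree at most $k$ and uses at most $2^k$ of the variables $P_j$.
\end{lemma}

\subsection{Square-Zero Variables}

We need the following form of Gottlieb's theorem on inclusion matrices~\cite{Got66}.

\begin{lemma}\label{lem:lefschetz}
In $K[\varepsilon_1,\dots,\varepsilon_m]/(\varepsilon_1^2,\dots,\varepsilon_m^2)$, multiplication by $\varepsilon_1+\dots+\varepsilon_m$ is injective on the homogeneous elements of degree $j$, for every $j<m/2$.
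\end{lemma}

\subsection{Degrees and Chow Forms}

The next lemma combines B\'ezout's inequality~\cite{Hei83} with the existence of the Chow form~\cite[Chapter~3]{GKZ94}.

\begin{lemma}\label{lem:chow}
Let $L$ be algebraically closed. Let $W\subset\A^N_L$ be an irreducible component, of codimension $c\ge1$, of the zero set of at most four polynomials of degree at most $k$. Then $\delta=\deg W\le k^4$. Moreover, there is a nonzero polynomial $C(Y,V_1,\dots,V_{c-1})$ over $L$, in $c$ vector variables, such that
\begin{enumerate}
\item $C$ has degree at most $\delta$ in $Y$ and is homogeneous of degree $\delta$ in each $V_\nu$;
\item $C(y+\sum_\nu\tau_\nu V_\nu,V_1,\dots,V_{c-1})$ is the zero polynomial in $(\tau,V)$, for every point $y$ of $W$ over any extension of $L$.
\end{enumerate}
\end{lemma}

Here $C$ is the Chow form of the projective closure of $W$, evaluated on the plane spanned by $(1:Y)$ and the points $(0:V_\nu)$. It is nonzero because a general $(c-1)$-plane has such a spanning set.

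\subsection{Reduction of Irreducible Curves}\label{sec:puiseux}

Let $\Bbbk$ be algebraically closed, and let $\Omega$ be the field of Puiseux series in $\varpi$ over $\Bbbk$. This is an algebraically closed valued field with residue field $\Bbbk$. A \emph{unit} of $\Omega$ will mean an element of valuation zero.

Let $\Psi\in\Bbbk[[\varpi]][x^{\pm1},z^{\pm1}]$ involve $x$, and let $\overline\Psi$ be its reduction at $\varpi=0$. Let $\Psi^+(z)$ and $\Psi^-(z)$ be the coefficients of the highest and lowest powers of $x$. Call $\beta\in\Omega^*$ \emph{critical} if $\Psi^+(\beta)\Psi^-(\beta)=0$, or if $\Psi(x,\beta)$ has a multiple nonzero root. The following is a case of the good reduction theorem for tame covers~\cite{SGA1,Ful69}; see also~\cite{Zan97}.

\begin{lemma}\label{lem:reduction}
Suppose that $\Psi$ is irreducible over $\Omega$ and that the following conditions hold.
\begin{enumerate}
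\item $\Psi^+$ and $\Psi^-$ have nonzero reductions, and $\overline\Psi$ is square-free in $\Bbbk(z)[x^{\pm1}]$.
\item The critical values are units and have pairwise distinct residues.
\end{enumerate}
Then $\overline\Psi$ is irreducible in $\Bbbk(z)[x^{\pm1}]$.
\end{lemma}

\section{Finding a Multiple with Close Exponents}\label{sec:local}

In this section, we replace an arbitrary sparse multiple of a symmetric polynomial by a multiple whose exponents are close to each other. Throughout, $f\in\F[x_1,\dots,x_n]$ is nonzero and $s$-sparse, $g$ is a symmetric factor of $f$, and $\ell=\lfloor\log s\rfloor+1$.

\begin{theorem}\label{thm:local}
There is an absolute integer constant $C_1$ such that the following holds with $M=C_1\ell^3$. Let $b\ge1$, $q\ge2$ and $k\ge0$ be integers with $n\ge b+Mqb$ and $q^{k+1}>Ms^2$. Then there is a set $V\subseteq[n]$ of size $b$ such that, over the field $\F(x_i:i\notin V)$, the polynomial $g$ has a nonzero $s$-sparse multiple whose exponents are at pairwise distance at most $4k$.
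\end{theorem}

We first choose $V$, together with the blocks that we will permute.

\begin{lemma}\label{lem:blocks}
There are disjoint sets $V,B_1,\dots,B_M\subseteq[n]$, with $|V|=b$ and $|B_t|=qb$, that have the following property. If $a,a'\in\supp f$ and $a-a'$ is constant on some $B_t$, then $a$ and $a'$ are at distance at most $k$ on $V$.
\end{lemma}

\begin{proof}
Choose the sets uniformly at random. Fix $a,a',t$ and condition on $U=V\cup B_t$. For the property to fail, $a-a'$ must take one value on more than half of $U$. Moreover, the other positions in $U$ must number at least $k+1$ and must all lie in $V$. This has probability at most $(q+1)^{-(k+1)}$. Now take a union bound over the at most $Ms^2$ choices of $a,a',t$.
\end{proof}

Fix such sets. For $0\le t\le M$, put
\[
L_t=V\cup B_{t+1}\cup\dots\cup B_M,\qquad K_t=\F(x_i:i\notin L_t).
\]

\begin{definition}
A \emph{multiple at stage $t$} is a nonzero $F\in K_t[x_i:i\in L_t]$ that is divisible by $g$ in this ring and satisfies $\supp F\subseteq(\supp f)|_{L_t}$. For $Q\subseteq\Z^V$, we write $\|F\|_Q$ for the number of $a\in\supp F$ with $a|_V\in Q$.
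\end{definition}

Thus $f$ is a multiple at stage $0$. A multiple at one stage is also a multiple at every later stage, although some of its monomials may merge.

\begin{lemma}\label{lem:step}
Let $F$ be a multiple at stage $t\le M-\ell$. Let $Q_1,\dots,Q_m\subseteq\Z^V$, with $m\ge1$, be such that each set $S_j=\{a\in\supp F:a|_V\in Q_j\}$ is nonempty. Then one of the following holds.
\begin{enumerate}
\item[(a)] There is a multiple $F'$ at stage $t+\ell$ such that $\supp F'\subseteq(\supp F)|_{L_{t+\ell}}$, and $\|F'\|_{Q_j}\le0.9\,\|F\|_{Q_j}$ for some $j$.
\item[(b)] There is a subset of $\supp F$ that contains more than half of every $S_j$, and whose elements are at pairwise distance at most $k$ on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (a) fails, and write $L'=L_{t+\ell}$ and $K'=K_{t+\ell}$. Call $a\in\supp F$ \emph{isolated} if no other exponent of $F$ has the same restriction to $L'$. Since $F$ itself does not satisfy (a), the elements of $S_j$ have more than $0.9|S_j|$ different restrictions to $L'$. Exponents with the same restriction lie in the same sets $S_j$. Hence more than $0.8|S_j|$ elements of $S_j$ are isolated. Call a set $Z$ of isolated exponents \emph{large} if $|Z\cap S_j|\ge0.1|S_j|$ for some $j$.

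\paragraph{Spaces of multiples.}
For $1\le i\le\ell$, let $\sigma_i$ permute $B_{t+i}$ in a single cycle and fix all other indices. For $0\le i\le\ell$, let $\Sigma_i$ consist of the products of subsets of $\{\sigma_1,\dots,\sigma_i\}$. Let $\cC_i$ be the $K'$-span of the permuted polynomials $F^\sigma$ with $\sigma\in\Sigma_i$.

These permutations fix $g$, the field $K_t$, and the variables in $L'$. So every nonzero element of $\cC_i$ is a multiple at stage $t+\ell$, with support in $(\supp F)|_{L'}$. Since (a) fails,
\begin{equation}\label{eq:inject}
\text{an element of $\cC_i$ whose coefficients vanish on $Z|_{L'}$, for a large set $Z$, is zero.}
\end{equation}
For isolated $a$, the coefficient of $F^\sigma$ at $a|_{L'}$ equals $x^{\sigma a-a}$ times a nonzero element of $K'$ that does not depend on $\sigma$.

We have $\dim\cC_0=1$ and $\dim\cC_\ell\le s<2^\ell$. So we can fix $i\ge1$ with $\dim\cC_i<2\dim\cC_{i-1}$. Put $\theta(a)=\sigma_ia-a$, and compare these vectors lexicographically.

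\begin{claim}\label{clm:ends}
There are no large sets $Z_1,Z_2$ with $\theta(a_1)<\theta(a_2)$ for all $a_1\in Z_1$ and $a_2\in Z_2$.
\end{claim}

Suppose that such sets exist. Let $r=\dim\cC_{i-1}$, and choose $R\subseteq\Sigma_{i-1}$ so that the $F^\sigma$ with $\sigma\in R$ form a basis of $\cC_{i-1}$. For a set $Y$ of $r$ isolated exponents, let
\[
\Delta_Y=\det\bigl(x^{\sigma a-a}\bigr)_{\sigma\in R,\ a\in Y}.
\]
No variable from $B_{t+i}$ occurs in $\Delta_Y$. By \eqref{eq:inject}, there are sets $Y_1\subseteq Z_1$ and $Y_2\subseteq Z_2$ of size $r$ with $\Delta_{Y_1}\Delta_{Y_2}\ne0$.

Consider the matrix $(x^{\sigma a-a})$ with rows $R\cup R\sigma_i$ and columns $Y_1\cup Y_2$. The blocks are disjoint, so $x^{\sigma\sigma_ia-a}=x^{\sigma a-a}x^{\theta(a)}$ for $\sigma\in R$. Laplace expansion along the rows $R\sigma_i$ shows that the determinant is
\[
\sum_{Y\subseteq Y_1\cup Y_2,\ |Y|=r}\pm\,\Delta_Y\,\Delta_{(Y_1\cup Y_2)\setminus Y}\ x^{\sum_{a\in Y}\theta(a)}.
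\]
The set $Y=Y_2$ is the unique maximizer of $\sum_{a\in Y}\theta(a)$, and its term is nonzero. So the determinant is nonzero, and $\dim\cC_i\ge2r$. This contradicts the choice of $i$ and proves the claim.

\paragraph{The middle of the order.}
Let $\theta_0$ be the least value for which the isolated exponents with $\theta(a)\le\theta_0$ form a large set. Those with $\theta(a)<\theta_0$ do not form a large set, by minimality. Those with $\theta(a)>\theta_0$ do not either, by Claim~\ref{clm:ends}. Hence the exponents with $\theta(a)=\theta_0$ include more than $0.6|S_j|$ elements of each $S_j$.

If $\theta(a)=\theta(a')$, then $\sigma_i$ fixes $a-a'$, so $a-a'$ is constant on $B_{t+i}$. Lemma~\ref{lem:blocks} now gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Start with $F=f$. Whenever Lemma~\ref{lem:step} gives (a), replace $F$ by $F'$. This never increases $\|F\|_Q$, for any $Q$. We proceed in rounds. Let $s'$ be the number of monomials of $F$ at the start of a round.

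First apply the lemma to the single set $\Z^V$. If (a) holds, end the round. Otherwise, by (b), there is $c\in\Z^V$ such that the set $Q_1$ of vectors within distance $k$ of $c$ satisfies $\|F\|_{Q_1}>s'/2$. Let $Q_2$ be the set of vectors at distance more than $2k$ from $c$.

Now apply the lemma repeatedly to $Q_1,Q_2$. Stop when $\|F\|_{Q_2}=0$, or when $\|F\|_{Q_1}$ is at most $0.9$ times its value at the start of the round. Every point of $Q_1$ is at distance more than $k$ from every point of $Q_2$, so each application gives (a). We therefore stop after $O(\ell)$ applications. If $\|F\|_{Q_2}=0$, then $F$, viewed over $\F(x_i:i\notin V)$, is the required multiple. Otherwise we end the round.

Each round that does not finish the proof leaves at most $0.95s'$ monomials. As $F$ is never zero, there are $O(\ell)$ rounds. Each application of the lemma uses at most $\ell$ blocks, so $M=C_1\ell^3$ blocks suffice.
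\end{proof}

\section{Power Sums Are in General Position}\label{sec:general}

In this section, we show that the vector of power sums meets low-degree varieties of small codimension as a generic vector would. Let $K$ be algebraically closed, let $J$ be nonempty, and let $\lambda\in K^*$. We work on the smooth irreducible variety
\[
X_{n,\lambda}=\{x\in(K^*)^n: x_1\cdots x_n=\lambda\}.
\]
Fixing the product is what will allow $\Phi$ to have arbitrary degree in $E$. We state the result in terms of the polynomials supplied by Lemma~\ref{lem:chow}.

\begin{theorem}\label{thm:general}
Let $0\le r\le3$, $\delta\ge1$ and $n\ge400\delta$. Let $C(Y,V_1,\dots,V_r)$ be a nonzero polynomial over $K$ in vector variables indexed by $J$. Suppose that it has degree at most $\delta$ in $Y$ and is homogeneous of degree $\delta$ in each $V_\nu$. Let $Z\subseteq X_{n,\lambda}$ be an irreducible closed subvariety such that
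\begin{equation}\label{eq:vanish}
C\Bigl(p(z)+\sum_\nu\tau_\nu V_\nu,\,V_1,\dots,V_r\Bigr)=0\quad\text{identically in $(\tau,V)$, for all }z\in Z.
\end{equation}
Then $Z$ has codimension greater than $r$ in $X_{n,\lambda}$.
\end{theorem}

For $u\in K^n$ with $\sum_iu_i=0$, let $\partial_u=\sum_iu_ix_i\,\partial/\partial x_i$. These are commuting vector fields on $X_{n,\lambda}$, and they span each tangent space. The vector
\[
\partial_up=\sum_iu_i\,(jx_i^j)_{j\in J}
\]
depends only on the variables in the support of $u$. Hence
\begin{equation}\label{eq:mixed}
\partial_u\partial_{u'}p=0\quad\text{if $u$ and $u'$ have disjoint supports.}
\end{equation}
If $u\ne0$, the coordinates of $\partial_up$ are linearly independent Laurent polynomials. So its values span $K^J$ as the variables in the support of $u$ range over $K^*$.

We begin with the case $r=0$. It is an algebraic version of the principle that a sum of generators for linear forms is a generator for low-degree polynomials~\cite{BV10,Vio09,DV22}.

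\begin{lemma}\label{lem:hit}
If $Q(Y)$ is nonzero of degree at most $\delta$, and $n>2\delta$, then $Q(p(x))$ is not identically zero on $X_{n,\lambda}$.
\end{lemma}

\begin{proof}
We may assume that $\deg Q=\delta$. Put $u_i=\one_{2i-1}-\one_{2i}$. By \eqref{eq:mixed}, the function $\partial_{u_1}\cdots\partial_{u_\delta}Q(p)$ is the polarization of the top-degree part of $Q$, evaluated at $\partial_{u_1}p,\dots,\partial_{u_\delta}p$. This polarization is a nonzero multilinear form. Since $n>2\delta$, its arguments range independently over spanning sets. So it takes a nonzero value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $X=X_{n,\lambda}$. We prove by induction on $c$ that \eqref{eq:vanish} is impossible if $\codim Z=c\le r$ and $n\ge(120c+3)\delta$. By setting $\tau_\nu=0$ and fixing general values of $V_\nu$ for $\nu>c$, we may assume that $r=c$. The case $c=0$ is Lemma~\ref{lem:hit}. Let $c\ge1$.

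\paragraph{Finding many transversal directions.}
Let $z$ be a general point of $Z$. Call $B\subseteq[n]$ \emph{transversal} if the fields $\partial_u$ with $u$ supported in $B$ span $T_zX/T_zZ$. Every transversal set contains a transversal set of size $c+1\le4$. Choose a maximal family of disjoint transversal sets of this size.

Suppose that the family has fewer than $10c\delta$ members. Its union $U$ has size at most $120\delta$, and $[n]\setminus U$ is not transversal. Let $X'=\{x\in X:x|_U=z|_U\}$, which is a copy of $X_{n-|U|,\lambda'}$ for some $\lambda'$. We may assume that generic smoothness applies at $z$ to all of the finitely many coordinate projections of $Z$. Then the component $Z'$ of $Z\cap X'$ through $z$ has dimension $\dim(T_zZ\cap T_zX')$. As $[n]\setminus U$ is not transversal, $Z'$ has codimension less than $c$ in $X'$. It satisfies \eqref{eq:vanish} once $Y$ is translated by $\sum_{i\in U}\mu(z_i)$. This contradicts the induction hypothesis.

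We thus have $10c\delta$ disjoint transversal sets. Index them by $I=I_1\sqcup\dots\sqcup I_c$, where $|I_\nu|=10\delta$. Choose formal coordinates $(w,t_1,\dots,t_c)$ on $X$ at $z$ in which $Z$ is given by $t=0$. For $i\in I_\nu$, choose $u_i$ supported in the $i$th set so that $\partial_i:=\partial_{u_i}$ satisfies
\[
(\partial_it_\nu)(z)=1,\qquad(\partial_it_{\nu'})(z)=0\quad\text{for }\nu'\ne\nu.
\]

Give each monomial in $(w,t)$ the bidegree $(\deg_t,\deg_w)$, and order bidegrees lexicographically. For a nonzero function $\varphi$, let $\varphi^*$ be the nonzero part of least bidegree in its expansion. Let $\ord\varphi$ be the $t$-degree of $\varphi^*$. By the choice of $u_i$,
\begin{equation}\label{eq:lead}
\partial_i=\frac{\partial}{\partial t_\nu}+\bigl(\text{terms that shift the bidegree by more than }(-1,0)\bigr)\qquad\text{for }i\in I_\nu.
\end{equation}

\begin{claim}\label{clm:order}
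If $\varphi\ne0$ is killed by every product of $4\delta+1$ distinct fields $\partial_i$, then $\ord\varphi\le4\delta$.
\end{claim}

Otherwise, some derivative $\partial_t^\beta\varphi^*$ with $|\beta|=4\delta+1$ is nonzero. For each $\nu$, apply $\beta_\nu$ distinct fields from $I_\nu$ to $\varphi$. By \eqref{eq:lead}, the result has lowest part $\partial_t^\beta\varphi^*\ne0$. This proves the claim.

\paragraph{An auxiliary function of small order.}
Let $\Lambda=K[\varepsilon_i:i\in I]/(\varepsilon_i^2:i\in I)$, and define
\[
D_\nu=\sum_{i\in I_\nu}\varepsilon_i\partial_i,\qquad v_\nu=D_\nu p,\qquad G=C(p,v_1,\dots,v_c)\in\Lambda\otimes K[X].
\]
Then $G=\sum_SG_S\prod_{i\in S}\varepsilon_i$, where $S$ ranges over the sets having $\delta$ elements in each $I_\nu$. The function $G_S$ is the polarization of $C$ in the $V_\nu$, evaluated at $Y=p$ and at the vectors $\partial_ip$ with $i\in S$.

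Each $G_S$ is nonzero. Indeed, the vectors $\partial_ip$ with $i\in S$ depend on disjoint sets of variables, at most $12\delta$ in all, and the values of each vector span $K^J$. So we can fix these variables to make the polarization a nonzero polynomial in $Y$. Lemma~\ref{lem:hit} then applies to the remaining variables.

Any $4\delta+1$ distinct indices in $I$ include $\delta+1$ indices outside $S$. The corresponding fields act on $G_S$ only through the argument $Y=p$. As $C$ has degree at most $\delta$ in $Y$, they kill $G_S$ by \eqref{eq:mixed}. Claim~\ref{clm:order} therefore gives $\ord G\le4\delta$.

\paragraph{Moving along a line.}
The operator $\exp(\sum_\nu\tau_\nu D_\nu)$ is a finite sum, and it is a ring automorphism of $\Lambda[\tau]\otimes K[X]$. By \eqref{eq:mixed} and $\varepsilon_i^2=0$, we have $D_\nu v_{\nu'}=0$ for all $\nu,\nu'$. So this automorphism fixes each $v_\nu$ and sends $p$ to $p+\sum_\nu\tau_\nu v_\nu$. By \eqref{eq:vanish}, it sends $G$ to a function that vanishes on $Z$. Comparing coefficients of $\tau^\alpha$ shows that
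\[
D^\alpha G:=D_1^{\alpha_1}\cdots D_c^{\alpha_c}G\quad\text{vanishes on $Z$, for every }\alpha.
\]

On the other hand, write $G^*=\sum_{|\alpha|=\ord G}G^*_\alpha(w)t^\alpha$, and choose $\alpha$ with $G^*_\alpha\ne0$. By \eqref{eq:lead}, one of the parts of $D^\alpha G$ of $t$-degree zero is
\[
\alpha!\ \prod_{\nu=1}^c\Bigl(\sum_{i\in I_\nu}\varepsilon_i\Bigr)^{\alpha_\nu}\cdot G^*_\alpha(w).
\]
The coefficients of $G^*_\alpha$ have degree $\delta$ in the $\varepsilon_i$ of each group, and $\delta+\alpha_\nu\le5\delta=|I_\nu|/2$. Repeated use of Lemma~\ref{lem:lefschetz} shows that this part is nonzero. So $D^\alpha G$ does not vanish on $Z$, a contradiction.
\end{proof}

\section{Irreducibility of Polynomials in the Power Sums}\label{sec:irred}

In this section, we prove Theorem~\ref{thm:main2}. We may assume that $J$ is nonempty, and we put $N=|J|$. We first treat independent parameters, and then specialize them to power sums.

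\paragraph{The generic curve.}
The following lemma needs no bound on the degree of $\Phi$.

\begin{lemma}\label{lem:generic}
Let $\Phi\in K[E^{\pm1}][P]$ be irreducible. Let $\lambda$ and $y=(y_j)_{j\in J}$ be algebraically independent over $K$.
\begin{enumerate}
\item $\Phi(\lambda x,\,y+\mu(x))$ involves $x$, and its nonzero roots are simple.
\item $\Phi(\lambda xz,\,y+\mu(x)+\mu(z))$ is an absolutely irreducible Laurent polynomial in $x,z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\G=\Gm\times\A^N$, with its group law written additively. Put $\gamma(x)=(x,\mu(x))\in\G$, and let $H\subset\G$ be the zero set of $\Phi$.

We claim that $B+\gamma(\Gm)$ is dense in $\G$ for every irreducible hypersurface $B\subset\G$. If not, its closure is irreducible and equals $B+\gamma(x)$ for every $x$. Then the stabilizer of $B$ contains all $\gamma(x)-\gamma(1)$. Every closed subgroup of $\G$ is the product of a subgroup of $\Gm$ and a linear subspace. Since $1$ and the $x^j$ are linearly independent, the stabilizer is all of $\G$, which is absurd. The same argument applies to $B-\gamma(\Gm)$.

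Thus the map $\pi_1\colon H\times\Gm\to\G$ given by $(h,x)\mapsto h-\gamma(x)$ is dominant and generically finite. Its generic fibre is nonempty and reduced, and it is defined by the polynomial in part~1. This proves part 1. Fix a proper closed set $\Delta\subset\G$ over whose complement $\pi_1$ is finite and \'etale.

The polynomial in part 2 defines the generic fibre of
\[
\pi_2\colon H\times\Gm^2\to\G,\qquad(h,x,z)\mapsto h-\gamma(x)-\gamma(z).
\]
Let $K'$ be the algebraic closure of $K(\G)$ in $K(H\times\Gm^2)$. It suffices to show that $K'=K(\G)$.

The map $(\pi_2,z)\colon H\times\Gm^2\to\G\times\Gm$ is the pullback of $\pi_1$ along $(w,z)\mapsto w+\gamma(z)$. So it is finite and \'etale where $w+\gamma(z)\notin\Delta$. The field $K'(z)$ is an intermediate field of this cover. If $K'$ were ramified along a hypersurface $B\subset\G$, then $K'(z)$ would be ramified along $B\times\Gm$. This would force $B+\gamma(\Gm)\subseteq\Delta$, contrary to the claim.

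By purity of the branch locus~\cite[Expos\'e~X]{SGA1}, the field $K'$ therefore defines a finite \'etale cover of $\Gm\times\A^N$. In characteristic zero, this means that $K'=K(\G)(\lambda^{1/m})$ for some $m\ge1$, where $\lambda$ is the coordinate on $\Gm$. But $\pi_2^*\lambda=\lambda(h)/(xz)$ has a simple pole along $x=0$. Hence $m=1$.
\end{proof}

\paragraph{Specializing the parameters.}
Let $K_1$ be algebraically closed, let $\lambda\in K_1^*$, and let $\xi$ be a generic point of $X_{n',\lambda}$ over $K_1$. Let $\Bbbk$ be an algebraically closed field containing $K_1(\xi)$ and $N$ further indeterminates $y'$. Let $\Omega$ be as in Section~\ref{sec:puiseux}, and put
\begin{equation}\label{eq:arc}
y=p(\xi)+\varpi y'\in\Omega^J.
\end{equation}
The residue of $y$ is $p(\xi)$. The coordinates of $y$ are algebraically independent over $K_1$, as one sees from the highest power of $\varpi$ in any relation.

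\begin{definition}
A point $\alpha\in(\Omega^*)^m$ is \emph{$k$-special} if it is an isolated solution of a system $R_1(U,y)=\dots=R_m(U,y)=0$, where each $R_i\in K_1[U_1^{\pm1},\dots,U_m^{\pm1}][Y]$ has degree at most $k$ in $Y$.
\end{definition}

The degrees in $U$ are unrestricted. The concatenation of two $k$-special points is $k$-special.

\begin{lemma}\label{lem:special}
If $n'\ge400k^4$, $m\le4$, and $\alpha\in(\Omega^*)^m$ is $k$-special, then every nonzero element of $K_1(\alpha)$ is a unit.
\end{lemma}

\begin{proof}
Let $L$ be the algebraic closure of $K_1(\alpha)$ in $\Omega$, and let $c=\trdeg_{K_1}L\le4$. If $c=0$, then $L=K_1$ and we are done. Assume that $c\ge1$.

Let $\cV$ be an irreducible component, over $K_1$, of $\{R_1=\dots=R_m=0\}\subseteq\Gm^m\times\A^N$ that contains $(\alpha,y)$. It dominates $\A^N$, and its fibre over the generic point $y$ has an isolated point. So $\dim\cV=N$, and $(\alpha,y)$ is a generic point of $\cV$.

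Let $W$ be an irreducible component, over $L$, of $\{Y:R_i(\alpha,Y)=0\text{ for all }i\}$ that contains $y$. Let $\tilde y$ be a generic point of $W$. The closure of $(\alpha,\tilde y)$ over $K_1$ is irreducible, lies in the zero set of the $R_i$, and contains $(\alpha,y)$. So it equals $\cV$. Comparing transcendence degrees gives $c+\dim W=N$.

Lemma~\ref{lem:chow} now supplies a polynomial $C(Y,V_1,\dots,V_{c-1})$ over $L$, with $\delta\le k^4$. Scale it so that the least valuation of a coefficient is zero. Its reduction $\overline C$ is then a nonzero polynomial over the residue field $L_0\subseteq\Bbbk$ of $L$, which is algebraically closed. Reducing the identity of Lemma~\ref{lem:chow} at the point $y$ gives
\[
\overline C\Bigl(p(\xi)+\sum_\nu\tau_\nu V_\nu,\,V_1,\dots,V_{c-1}\Bigr)=0.
\]

Let $Z$ be the closure of $\xi$ in $X_{n',\lambda}$ over $L_0$. Theorem~\ref{thm:general}, applied over $L_0$ with $r=c-1$, gives $\codim Z\ge c$. Since $\xi$ is generic over $K_1$, we also have $\codim Z\le\trdeg_{K_1}L_0$. Hence $L$ contains $c$ elements whose residues are algebraically independent over $K_1$. The valuation is trivial on the field that they generate over $K_1$. As $L$ is algebraic over this field, the valuation is trivial on $L$.
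\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $F=\Phi(e,p)$. Note that $n-2\ge400k^4$.

\paragraph{$F$ involves $x_1$ and is square-free in $x_1$.}
Let $\xi=(x_2,\dots,x_n)$ and $\lambda=x_2\cdots x_n$, and let $K_1$ be an algebraic closure of $K(\lambda)$. Then $\xi$ is a generic point of $X_{n-1,\lambda}$ over $K_1$. With $y$ as in \eqref{eq:arc}, put
\[
\psi(x)=\Phi(\lambda x,\,y+\mu(x)).
\]
Its reduction is $F(x,x_2,\dots,x_n)$. Each coefficient of $\psi$ is a polynomial over $K_1$ of degree at most $k$ in $y$. So the nonzero coefficients are units, by Lemma~\ref{lem:hit}.

By Lemma~\ref{lem:generic}, $\psi$ has a nonzero root, and all its nonzero roots are simple. Each such root, and each pair of them, is $k$-special. By Lemma~\ref{lem:special}, the roots and their pairwise differences are units. So $F$ involves $x_1$ and is square-free in $K(x_2,\dots,x_n)[x_1^{\pm1}]$.

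\paragraph{Exactly one irreducible factor of $F$ involves $x_1$.}
Now let $\xi=(x_3,\dots,x_n)$ and $\lambda=x_3\cdots x_n$, and define $K_1$ and $y$ accordingly. Put
\[
\Psi(x,z)=\Phi(\lambda xz,\,y+\mu(x)+\mu(z)).
\]
Its reduction is $F(x,z,x_3,\dots,x_n)$. By Lemma~\ref{lem:generic}, $\Psi$ is irreducible over $\Omega$. We check the two conditions of Lemma~\ref{lem:reduction}.

The first condition follows from Lemma~\ref{lem:hit} and the previous paragraph. For the second, a critical value is either a root of $\Psi^+$ or $\Psi^-$, or the second coordinate of a solution of $\Psi=\partial\Psi/\partial x=0$. This system has finitely many solutions in $(\Omega^*)^2$, since $\Psi$ is irreducible and involves $x$. Thus each critical value is a coordinate of a $k$-special point with $m\le2$. Any two critical values $\beta\ne\beta'$ are then coordinates of a $k$-special point with $m\le4$. By Lemma~\ref{lem:special}, every critical value is a unit, and so is $\beta-\beta'$.

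Lemma~\ref{lem:reduction} now shows that $F$ is irreducible in $K(x_2,\dots,x_n)[x_1^{\pm1}]$. So exactly one irreducible factor of $F$, counted with multiplicity, involves $x_1$.

\paragraph{$F$ is irreducible.}
By symmetry, the same holds for every variable. So the irreducible factors of $F$ define a partition of $[n]$ that is invariant under $S_n$. If it has one part, we are done.

Otherwise all its parts are singletons, and by symmetry $F$ is a monomial times $\prod_iq(x_i)$ for some $q$ with at least two terms. Then two exponents of $F$ differ by a fixed nonzero integer on $\lfloor n/2\rfloor$ coordinates and agree elsewhere. Their distance is $\lfloor n/2\rfloor>2k$. This is impossible, since every exponent of $F$ has outlier count at most $k$.
\end{proof}

\section{Bounding the Sparsity of Symmetric Factors}\label{sec:sparsity}

In this section, we prove Theorem~\ref{thm:main1} and Corollary~\ref{cor:partial}. We start with a more detailed form of Theorem~\ref{thm:structure}.

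\begin{theorem}\label{thm:detailed}
There is an absolute constant $C$ with the following property. Let $g$ be a symmetric factor of a nonzero $s$-sparse polynomial $f\in\F[x_1,\dots,x_n]$. Let $\ell=\lfloor\log s\rfloor+1$, and suppose that $n\ge2C\ell^7$. Then there are an integer $\kappa\ge0$ and a set $J\subset\Z\setminus\{0\}$ with
\[
\kappa\le\frac{C\ell}{\log\bigl(n/(C\ell^7)\bigr)},\qquad |J|\le2^\kappa s,
\]
such that every exponent of $g$ is $(J,\kappa)$-simple. Moreover, every factor of $g$ is a monomial times a symmetric polynomial.
\end{theorem}

\begin{proof}
Let $M$ be as in Theorem~\ref{thm:local}. Put $k_0=\lceil\log(Ms^2)\rceil=O(\ell)$ and $b=402(4k_0)^4$. Choose $C$ so that $C\ell^7\ge(M+1)b$ and $C\ell\ge8k_0$ for all $s$. Let
\[
q=\Bigl\lfloor\frac{n}{C\ell^7}\Bigr\rfloor\ge2,\qquad k=\Bigl\lfloor\frac{k_0}{\log q}\Bigr\rfloor,\qquad\kappa=4k.
\]
Then $n\ge b+Mqb$ and $q^{k+1}>Ms^2$. The bound on $\kappa$ holds because $q^2\ge n/(C\ell^7)$.

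\paragraph{A symmetric multiple.}
Theorem~\ref{thm:local} gives a set $V$ of size $b$ and a nonzero $s$-sparse multiple $F$ of $g$, whose exponents are at pairwise distance at most $\kappa$. Let $K$ be an algebraic closure of $\F(x_i:i\notin V)$. We work in $K[x_i^{\pm1}:i\in V]$, with $e$ and $p$ taken in these $b$ variables. Fix $a_0\in\supp F$, and put
\[
F_{\mathrm{sym}}=\sum_{\sigma\in S_V}(x^{-a_0}F)^\sigma .
\]
Since $g$ is symmetric, it divides $F_{\mathrm{sym}}$. The constant term of $F_{\mathrm{sym}}$ is $b!$ times the coefficient of $F$ at $a_0$, so $F_{\mathrm{sym}}\ne0$. By Lemma~\ref{lem:powersums}, we have $F_{\mathrm{sym}}=\Phi(e,p)$, where $\Phi$ has $P$-degree at most $\kappa$ and uses an index set $J$ of size at most $2^\kappa s$.

\paragraph{The exponents of $g$.}
Every irreducible factor of $\Phi$ has $P$-degree at most $\kappa\le4k_0$. By Theorem~\ref{thm:main2}, it stays irreducible when evaluated at $(e,p)$. Unique factorization gives $g=x^u\Theta(e,p)$ for some $u\in\Z^V$ and some factor $\Theta$ of $\Phi$. Both $g$ and $\Theta(e,p)$ are symmetric in $V$, so $u$ is a constant vector. Hence $a|_V$ is $(J,\kappa)$-simple for every $a\in\supp g$.

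Since $\supp g$ is invariant under $S_n$, the same holds for the restriction of $a$ to any $b$ coordinates. By Lemma~\ref{lem:witness}, $\out(a)\le\kappa$. Now restrict $a$ to $b$ coordinates that include all of its outliers. As $b>2\kappa$, the constant part of this $(J,\kappa)$-simple restriction is the most frequent value of $a$. So $a$ itself is $(J,\kappa)$-simple.

\paragraph{The factors of $g$.}
By Lemma~\ref{lem:powersums}, we can now write $g=\Phi_g(e,p)$ in all $n\ge b$ variables, with $\Phi_g$ of $P$-degree at most $\kappa$. By Theorem~\ref{thm:main2} over $\overline\F$, every factor $g'$ of $g$ is a Laurent monomial times a symmetric Laurent polynomial. Dividing $g'$ by its largest monomial factor therefore leaves a symmetric polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Let $C$ be the constant of Theorem~\ref{thm:detailed}. Since $s\ge2$, we have $2\le\ell\le2\log s$. If $n<2C\ell^7$, then part 1 follows from $\|g\|\le(d+1)^n$.

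Suppose that $n\ge2C\ell^7$. By the last statement of Theorem~\ref{thm:detailed}, we may assume that $g$ is symmetric. An exponent of $g$ is determined by its most frequent value, together with the positions and values of at most $\kappa$ outliers. It is also determined by that value together with at most $\kappa$ pairs $(i,j)\in[n]\times J$. Hence
\begin{equation}\label{eq:count}
\|g\|\le(d+1)\bigl(1+n\cdot\min\{d,\,2^\kappa s\}\bigr)^\kappa .
\end{equation}
The bound on $\kappa$ gives $\kappa\le C\ell$ and
\begin{equation}\label{eq:positions}
\kappa\log n\le C\ell\bigl(1+\log(C\ell^7)\bigr)=O(\ell\log\ell).
\end{equation}
So $\|g\|\le(d+1)^{O(\ell\log\ell)}$, which completes part 1.

If $n$ is at least a sufficiently large constant times $\log^8s$, then $n/(C\ell^7)\ge2n^{1/8}$. In this case $\kappa=O(\log s/\log n)$ and $2^\kappa s=s^{O(1)}$. Substituting into \eqref{eq:count} gives part 2.
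\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:partial}]
For part 1, apply Theorem~\ref{thm:main1} to one group of variables at a time, over the field generated by the other variables. The projection of $\supp g$ to each group has size $(d+1)^{O(\log^7s)}$, and $\supp g$ lies in the product of these $m$ projections.

For part 2, substitute $x_{ij}\mapsto x_i^{(d+1)^{j-1}}$. This is injective on monomials of individual degree at most $d$. It sends $g$ to a symmetric factor of a nonzero $s$-sparse polynomial. If there are at least $2C\ell^7$ rows, Theorem~\ref{thm:detailed} shows that each exponent matrix of $g$ has all its rows equal, apart from at most $\kappa$ exceptional rows. If there are fewer rows, declare them all exceptional.

In either case there are $O(\ell^7)$ exceptional rows, and by \eqref{eq:positions} there are $2^{O(\ell^7)}$ choices for their positions. The same holds for the columns. Once the exceptional rows and columns are chosen, the matrix is determined by $O(\ell^{14})$ of its entries.
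\end{proof}

\section{Future Directions and Open Questions}

We close with three questions.
\begin{enumerate}
\item Is every factor of a sparse polynomial quasipolynomially sparse in characteristic zero? Our argument does not extend to factors that merely have a symmetric Newton polytope, since it needs the coefficients to be symmetric as well.
\item Can the bound in part 1 of Theorem~\ref{thm:main1} be improved to $(d+1)^{O(\log s)}$, matching \eqref{eq:ex1}?
\item Does Theorem~\ref{thm:main2} already hold when $n$ is a large constant times $k$?
\end{enumerate}

\begin{thebibliography}{BKRS26}

\bibitem[BHS26]{BHS26} V.~Bhargava, I.~Hu and A.~Shaaban. On sparsity gaps in symmetric polynomial factors. arXiv:2612.07697, 2026.

\bibitem[BKRS26]{BKRS26} S.~Bhattacharjee, R.~Kothary, S.~S.~Rai and S.~Saraf. Deterministic algorithms for low individual degree factors of sparse polynomials. arXiv:2606.27293, 2026.

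\bibitem[BS22]{BS22} P.~Bisht and N.~Saxena. Derandomization via symmetric polytopes: poly-time factorization of certain sparse polynomials. In \emph{FSTTCS}, LIPIcs 250, 9:1--9:19, 2022.

\bibitem[BSV20]{BSV20} V.~Bhargava, S.~Saraf and I.~Volkovich. Deterministic factorization of sparse polynomials with bounded individual degree. \emph{J. ACM} 67(2), 2020.

\bibitem[BV10]{BV10} A.~Bogdanov and E.~Viola. Pseudorandom bits for polynomials. \emph{SIAM J. Comput.} 39(6), 2010.

\bibitem[DV22]{DV22} H.~Derksen and E.~Viola. Fooling polynomials using invariant theory. In \emph{FOCS}, 2022.

\bibitem[Ful69]{Ful69} W.~Fulton. Hurwitz schemes and irreducibility of moduli of algebraic curves. \emph{Ann. of Math.} 90, 1969.

\bibitem[GK85]{GK85} J.~von zur Gathen and E.~Kaltofen. Factoring sparse multivariate polynomials. \emph{J. Comput. Syst. Sci.} 31(2):265--287, 1985.

\bibitem[GKZ94]{GKZ94} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky. \emph{Discriminants, Resultants, and Multidimensional Determinants}. Birkh\"auser, 1994.

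\bibitem[Got66]{Got66} D.~H.~Gottlieb. A certain class of incidence matrices. \emph{Proc. Amer. Math. Soc.} 17, 1966.

\bibitem[Hei83]{Hei83} J.~Heintz. Definability and fast quantifier elimination in algebraically closed fields. \emph{Theoret. Comput. Sci.} 24, 1983.

\bibitem[Kal89]{Kal89} E.~Kaltofen. Factorization of polynomials given by straight-line programs. \emph{Adv. Comput. Res.} 5:375--412, 1989.

\bibitem[KT90]{KT90} E.~Kaltofen and B.~M.~Trager. Computing with polynomials given by black boxes for their evaluations. \emph{J. Symbolic Comput.} 9(3), 1990.

\bibitem[Sch00]{Sch00} A.~Schinzel. \emph{Polynomials with Special Regard to Reducibility}. Cambridge University Press, 2000.

\bibitem[SGA1]{SGA1} A.~Grothendieck. \emph{Rev\^etements \'etales et groupe fondamental}. Lecture Notes in Mathematics 224, Springer, 1971.

\bibitem[Vio09]{Vio09} E.~Viola. The sum of $d$ small-bias generators fools polynomials of degree $d$. \emph{Comput. Complexity} 18(2), 2009.

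\bibitem[Vol15]{Vol15} I.~Volkovich. Deterministically factoring sparse polynomials into multilinear factors and sums of univariate polynomials. In \emph{APPROX/RANDOM}, LIPIcs 40, 943--958, 2015.

\bibitem[Zan97]{Zan97} U.~Zannier. On the reduction modulo $p$ of an absolutely irreducible polynomial $f(x,y)$. \emph{Arch. Math.} 68, 1997.

\end{thebibliography}

\appendix
\section{Omitted Proofs from Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
Suppose that $\out(a)\ge k+1$. For each value of $a$, keep $k+1$ of its occurrences, or all of them if there are fewer. At least $2k+2$ coordinates remain. Indeed, if some value occurs at least $k+1$ times, we keep $k+1$ of its occurrences and at least $k+1$ other coordinates. Otherwise we keep all $n$ coordinates.

On any $2k+2$ of the remaining coordinates, the outlier count is at least $k+1$. Adding coordinates does not decrease the outlier count. So some restriction to $b$ coordinates has outlier count greater than $k$.
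\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:powersums}]
After dividing by a power of $e$, we may assume that the nonzero entries of $a$ are $a_1,\dots,a_r$, with $r\le k$. The sum is then $(n-r)!\,m(a_1,\dots,a_r)$, where $m(a_1,\dots,a_r)$ is the sum of $x_{i_1}^{a_1}\cdots x_{i_r}^{a_r}$ over distinct indices $i_1,\dots,i_r$. For all integers $a_1,\dots,a_r$, and with $p_0=n$, we have
\[
m(a_1,\dots,a_r)=p_{a_r}\,m(a_1,\dots,a_{r-1})-\sum_{t<r}m(a_1,\dots,a_t+a_r,\dots,a_{r-1}).
\]
By induction, $m(a_1,\dots,a_r)$ is a polynomial of degree at most $r$ in the power sums whose indices are subset sums of $a_1,\dots,a_r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lefschetz}]
The multiplication map $T$ has an integer matrix, so it suffices to work over $\Q$. Declare the square-free monomials to be orthonormal. A direct count shows that $T^{\top}T-TT^{\top}$ acts as the scalar $m-2j$ in degree $j$. So $T^{\top}T$ is positive definite in degree $j$ when $j<m/2$.
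\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
There are finitely many critical values, so they all lie in $R=\Bbbk[[\varpi^{1/m}]]$ for some $m$. Let $\mathcal Y$ be the normalization of the $z$-line $\mathbb P^1_R$ in the function field of the curve $\Psi=0$. It is finite over $\mathbb P^1_R$.

By condition 1, the leading coefficient, the trailing coefficient and the discriminant of $\Psi$ in $x$ are invertible at the generic point of the closed fibre of $\mathbb P^1_R$. So $\mathcal Y$ is \'etale over this point, and its fibre there is the spectrum of $\Bbbk(z)[x^{\pm1}]/(\overline\Psi)$.

On the generic fibre, $\mathcal Y$ is \'etale away from $0$, $\infty$ and the critical values. By condition 2, the closures of these points are disjoint sections of $\mathbb P^1_R$. By purity of the branch locus~\cite[Expos\'e~X]{SGA1}, $\mathcal Y$ is \'etale away from these sections. The ramification along them is tame, since $\Bbbk$ has characteristic zero. By Abhyankar's lemma~\cite[Expos\'e~XIII, \S5]{SGA1}, near each section $\mathcal Y$ is obtained, \'etale-locally, by extracting a root of the equation of that section. Hence $\mathcal Y$ is smooth over $R$.

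The generic fibre of $\mathcal Y$ over $R$ is geometrically connected, since $\Psi$ is irreducible over $\Omega$. By Zariski's connectedness theorem, the closed fibre is connected. Being smooth, it is irreducible. So $\Bbbk(z)[x^{\pm1}]/(\overline\Psi)$ is a field.
\end{proof}

\end{document}
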